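\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\loc}{\mathsf{loc}}
\newcommand{\dual}{\sharp}
\newcommand{\bc}{\mathcal{B}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\cone}{cone}

\begin{document}

\title{The Artin-Schelter condition is not left-right symmetric}
\author{Claude}
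\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu, Palmieri, Wu and Zhang conjectured that the left and right
Artin-Schelter conditions on an $A_\infty$-algebra are equivalent. We
disprove this for Adams connected algebras, over every field that is not
algebraic over a finite field. The example is an explicit differential graded
algebra $A$ whose underlying graded algebra is noetherian of Gelfand-Kirillov
dimension one. The space $\Ext_A(k,A)$ is one-dimensional, while
$\Ext_{A^{\op}}(k,A)$ is infinite-dimensional. Regrading gives a simply
connected cochain algebra of finite type that is Gorenstein on one side only.

We also prove two positive results. Symmetry holds whenever the Ext space on
the second side is finite-dimensional. If a Koszul algebra and its dual are
both noetherian with balanced dualizing complexes, then both are
Artin-Schelter Gorenstein.
\end{abstract}

\subjclass[2020]{16E45, 16E65, 16S37}
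\keywords{$A_\infty$-algebra, Artin-Schelter condition, Gorenstein property,
Koszul duality, ghost map}

\maketitle

\section*{Introduction}

An augmented algebra $A$ over a field $k$ satisfies the \emph{right
Artin-Schelter condition} if $\Ext_A(k,A)$, computed in right modules, is
one-dimensional. The left condition asks the same of $\Ext_{A^{\op}}(k,A)$.
This is the homological core of Artin-Schelter regularity \cite{AS}. For
differential graded (DG) algebras it is the Gorenstein condition of F\'elix,
Halperin and Thomas \cite{FHT}.

Lu, Palmieri, Wu and Zhang showed that Koszul duality for
$A_\infty$-algebras interchanges the two conditions
\cite[Proposition 9.3]{LPWZ}, and they conjectured that the two are
equivalent \cite[Section 9.1]{LPWZ}. Some connectedness is needed, as the
algebra of upper triangular $2\times 2$ matrices shows. The real question
concerns Adams connected algebras, which are the $A_\infty$-analogues of
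connected graded algebras. For these the conjecture is true if $HA$ is
finite-dimensional \cite[Theorem 9.11]{LPWZ}, and hence, by duality, if $k$ is
a small $A$-module. Our main result is that it fails in general, already for
linear growth.

\begin{maintheorem}\label{thmA}
Suppose that $k^\times$ has an element of infinite order. There is an Adams
connected DG algebra $A$ with the following properties.
\begin{enumerate}
\item[(a)] $\Ext_A(k,A)$ is one-dimensional.
\item[(b)] $\Ext_{A^{\op}}(k,A)$ is infinite-dimensional.
\item[(c)] $A$ lives in cohomological degrees $-1$, $0$ and $1$. As a graded
algebra it is a finitely generated module, on each side, over a polynomial
subalgebra $k[t]$. In particular it is noetherian of Gelfand-Kirillov
dimension one.
\end{enumerate}
\end{maintheorem}

The proof occupies Sections \ref{sec2} and \ref{sec3}. Since the
cohomological degrees are bounded, the two gradings can be merged. This
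brings the example into the singly graded setting of \cite{FHT}.

\begin{maincorollary}\label{corB}
Over the same fields, there is a simply connected cochain algebra of finite
type that is Gorenstein on the right but not on the left. There is also a
connected chain algebra of finite type with this property.
\end{maincorollary}

Infinite-dimensionality in Theorem \ref{thmA}(b) is the only way in which
symmetry can fail.

\begin{maintheorem}\label{thmC}
Let $A$ be an Adams connected $A_\infty$-algebra satisfying the right
Artin-Schelter condition. Then either $\Ext_{A^{\op}}(k,A)$ is
infinite-dimensional, or it is one-dimensional and lies in the same bidegree
as $\Ext_A(k,A)$.
\end{maintheorem}

We prove this in Section \ref{sec4}. The argument bounds a single Ext space
from above using $A$ and from below using its Koszul dual. The same idea
addresses a second question from \cite{LPWZ}. Corollary E of that paper says
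that if a Koszul algebra $R$ and its dual $R^!$ are noetherian with balanced
dualizing complexes, then one is Gorenstein exactly when the other is. Its
authors asked for a more basic explanation of this equivalence, and for a
noncommutative form of their Corollary F, which is related to a theorem of
B{\o}gvad and Halperin \cite{BH}. It turns out that the hypotheses already
force the Gorenstein property.

\begin{maintheorem}\label{thmD}
Let $R$ be a connected graded algebra. Suppose that $R$ and its Ext-algebra
$\Ext_R(k,k)$ are both noetherian and both have balanced dualizing complexes.
Then $R$ is Artin-Schelter Gorenstein. If $R$ is Koszul, then $R^!$ is
Artin-Schelter Gorenstein too.
\end{maintheorem}

This is proved in Section \ref{sec5}.

Several other symmetry statements have recently been shown to fail. Shaul
found a noetherian ring with finite self-injective dimension on just one side
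\cite{Sh}. Enomoto has announced a finite-dimensional algebra of this kind;
we know his work through the account of Chen and Hu \cite{CH}. Those examples
do not give Theorem \ref{thmA}, since the conjecture holds for
finite-dimensional Adams connected algebras. We do take from \cite{CH} the
idea, due to Enomoto, that asymmetry should come from a functor that embeds a
thick subcategory properly into itself. Hu, Shende and Wang \cite{HSW} use a
scalar of infinite order, as we do, to produce pathological DG algebras with
finite-dimensional cohomology. Our proofs use none of the results of these
papers.

The other ingredients are classical: Jacobson's algebra with a one-sided
inverse \cite{Ja}, the presentation of an algebra as a localization of a
finite-dimensional one \cite{NRS}, the ghost lemma \cite{Ch}, and trivial
extension by a dualizing module \cite{Jo}. The new step is to turn a strictly
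decreasing chain of thick subcategories into a \emph{connected} algebra. A
connected algebra sees only maps that move forward along the chain, and
Proposition \ref{propR} shows that these suffice if the chain decreases slowly
enough.

The results have two limitations. The differential in Theorem \ref{thmA} is
essential to our construction, and we do not know whether an ordinary
connected graded algebra can be Artin-Schelter on one side only. We also have
no example over a field algebraic over a finite field. Nothing here bears on
the conjectures of Artin and Schelter about regular algebras.

Part 1 collects background (Section \ref{sec1}), gives a criterion for
one-sidedness (Section \ref{sec2}), and verifies it in an example (Section
\ref{sec3}). Part 2 contains the positive results.

\part{The counterexample}

\section{Background}\label{sec1}

\subsection{Conventions}

All DG algebras and modules carry a cohomological grading and an Adams
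grading by $\Z$. Differentials have bidegree $(1,0)$, and signs depend only on
the cohomological degree. We write $X_n$ for the subcomplex of Adams degree
$n$, $X[1]$ for the cohomological shift, $X(a)$ for the Adams shift with
$X(a)_n=X_{n+a}$, and $X^\dual$ for the bigraded dual. The words ``bounded
above'' and ``bounded below'' always refer to the Adams grading.

Modules are right modules unless we say otherwise, and left $A$-modules are
regarded as right $A^{\op}$-modules. The complex $\RHom_A(X,Y)$ contains maps
of all bidegrees, and $\Ext_A(X,Y)$ is its total cohomology. For a right
module $X$ and a left module $U$ we have
\begin{equation}\label{eqdual}
\RHom_A(X,U^\dual)\cong (X\otimes^L_A U)^\dual .
\end{equation}

A DG algebra $B$ is \emph{positively Adams connected} if $B_{<0}=0$, $B_0=k$,
and each $B_n$ is finite-dimensional. Reversing the Adams grading gives the
negative version, and \emph{Adams connected} means either one. Every Adams
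connected $A_\infty$-algebra is quasi-isomorphic to such a DG algebra, and
the derived categories correspond, matching the trivial modules and the free
modules \cite[Sections 2 and 3]{LPWZ}. So we work with DG algebras
throughout.

\subsection{The bar construction}

Let $B$ be positively Adams connected, and let $\bc=\bc(B)$ be its reduced
bar construction. Then $\bc_0=k$ and each $\bc_n$ is finite-dimensional. The
twisted tensor product $\bc\otimes B$ is a semifree resolution of $k$. Hence
$k\otimes^L_BU$ is computed by $\bc\otimes U$, and $\RHom_B(k,X)$ by
$\Hom_k(\bc,X)$, with twisted differentials. Let $\loc(k)$ be the localizing
subcategory of $\D(B)$ generated by the Adams shifts of $k$.

\begin{lemma}\label{lemNak}
Let $X$ be a DG $B$-module.
\begin{enumerate}
\item[(a)] If $HX$ is nonzero and bounded below, then $X\otimes^L_Bk\neq0$.
\item[(b)] If $HX_j=0$ for $j>n$, then $\Ext_B(k,X)_j=0$ for $j>n$, and
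$\Ext_B(k,X)_n\cong HX_n$.
\item[(c)] If $HX$ is bounded above, then $X\in\loc(k)$.
\item[(d)] If $\Ext_B(k,X)=0$, then $\RHom_B(U,X)=0$ for every
$U\in\loc(k)$. If moreover $X\in\loc(k)$, then $X=0$ in $\D(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $n$ be the lowest Adams degree of $HX$, and replace $X$ by the
quasi-isomorphic submodule $X_{\geq n}$. Then $(X\otimes\bc)_n=X_n$.

(b) Replace $X$ by $X/X_{>n}$. In Adams degree $j$ the complex
$\Hom_k(\bc,X)$ is $\prod_{i\geq0}\Hom_k(\bc_i,X_{i+j})$. This is zero for
$j>n$ and equals $X_n$ for $j=n$.

(c) After the same replacement, $X$ is the union of the submodules
$X_{\geq n-r}$. The successive quotients are complexes with trivial action.

(d) The objects $U$ with $\RHom_B(U,X)=0$ form a localizing subcategory. For
the second claim take $U=X$.
\end{proof}

\subsection{Ghost maps}

\begin{definition}
Let $U$ be an object of a triangulated category. A map $f\colon X\to X'$ is a
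\emph{$U$-ghost} if $fg=0$ for every $i\in\Z$ and every $g\colon U[i]\to X$.
\end{definition}

Only cohomological shifts of $U$ appear in this definition. A composite is a
$U$-ghost as soon as one of its factors is. We need the following standard
fact.

\begin{lemma}\label{lemghost}
Let $U'\to U\to U''\to U'[1]$ be a triangle. If $u$ is a $U'$-ghost and $v$ is
a $U''$-ghost, then $vu$ is a $U$-ghost.
\end{lemma}

\begin{proof}
For $g$ with source $U[i]$, the map $ug$ vanishes on $U'[i]$. So it factors
through $U''[i]$ and is killed by $v$.
\end{proof}

\section{A criterion for one-sidedness}\label{sec2}

\subsection{The construction}

Let $Q$ be a nonzero DG algebra such that $Q_n$ is finite-dimensional for
every $n\in\Z$. Put
\[
B=k\cdot1\oplus Q_{>0},\qquad C=Q/B,\qquad \omega=C^\dual,\qquad
W=\omega(-1).
\]
Then $B$ is a positively Adams connected DG algebra. The DG $B$-bimodule $C$
lives in Adams degrees $\leq0$, so $W$ lives in Adams degrees $\geq1$. The
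trivial extension
\[
A(Q)=B\ltimes W
\]
is therefore positively Adams connected. We consider two conditions on $Q$.
\begin{enumerate}
\item[(R)] $k\otimes^L_BQ=0$.
\item[(L)] Some right DG $Q$-module has cohomology that is nonzero and
bounded below.
\end{enumerate}

\begin{theorem}\label{thmcrit}
Let $A=A(Q)$. If \textup{(R)} holds, then $\Ext_A(k,A)$ is one-dimensional.
If \textup{(R)} and \textup{(L)} both hold, then $\Ext_{A^{\op}}(k,A)$ is
infinite-dimensional.
\end{theorem}

\subsection{Consequences of condition (R)}

In this subsection we assume (R).

\begin{lemma}\label{lemacyc}
Let $X$ be a right DG $Q$-module. Then
\textup{(a)} $\Ext_B(k,X)=0$, and \textup{(b)} $X\otimes^L_BC=0$.
\end{lemma}

\begin{proof}
(a) By adjunction, $\RHom_B(k,X)\cong\RHom_Q(k\otimes^L_BQ,X)=0$.

(b) There is a triangle of right $B$-modules
\[
X\to X\otimes^L_BQ\to X\otimes^L_BC\to X[1].
\]
The first two terms are $Q$-modules, so $\Ext_B(k,X\otimes^L_BC)=0$ by (a).
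On the other hand, $X\otimes^L_BC$ lies in the localizing subcategory
generated by the Adams shifts of the right module $C$. Lemma \ref{lemNak}(c)
gives $C\in\loc(k)$, so $X\otimes^L_BC\in\loc(k)$. Now apply Lemma
\ref{lemNak}(d).
\end{proof}

The next lemma says that $\omega$ behaves like a dualizing module on the
right.

\begin{lemma}\label{lemomega}
\begin{enumerate}
\item[(a)] $\RHom_B(k,\omega)\cong k[-1]$.
\item[(b)] The map $\lambda\colon B\to\RHom_B(\omega,\omega)$ given by left
multiplication is a quasi-isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
The exact sequence $0\to\omega\to Q^\dual\to B^\dual\to0$ gives a morphism
$\partial\colon B^\dual[-1]\to\omega$ in the derived category of
$B$-bimodules. Its cone is $Q^\dual$, which is a right $Q$-module.

(a) By Lemma \ref{lemacyc}(a), $\partial$ becomes invertible after applying
$\RHom_B(k,-)$. By \eqref{eqdual}, $\RHom_B(k,B^\dual)\cong k$.

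(b) Consider the square
\[
\begin{array}{ccc}
B & \xrightarrow{\ \lambda\ } & \RHom_B(\omega,\omega)\\[3pt]
{\scriptstyle\lambda'}\big\downarrow & & \big\downarrow{\scriptstyle\partial^*}\\[3pt]
\RHom_B(B^\dual[-1],B^\dual[-1]) & \xrightarrow{\ \partial_*\ } &
\RHom_B(B^\dual[-1],\omega),
\end{array}
\]
where $\lambda'$ is also left multiplication. Give each $\RHom$ the left
$B$-action coming from its second argument. Both composites are morphisms of
left $B$-modules sending $1$ to the class of $\partial$, so the square
commutes.

The map $\lambda'$ is invertible by \eqref{eqdual}, since
$B^{\dual\dual}=B$. The map $\partial_*$ is invertible because
$\RHom_B(B^\dual,Q^\dual)=0$; this follows from Lemma \ref{lemNak}(c,d) and
Lemma \ref{lemacyc}(a). The map $\partial^*$ is invertible because
\[
\RHom_B(Q^\dual,\omega)\cong(Q^\dual\otimes^L_BC)^\dual=0
\]
by Lemma \ref{lemacyc}(b). Hence $\lambda$ is invertible.
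\end{proof}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Theorem \ref{thmcrit}]
The projection $A\to W$ is right $B$-linear. Its adjoint is a morphism of
right $A$-modules
\[
A\to\RHom_B(A,W).
\]
As a map of complexes, this is the direct sum of the isomorphism
$W\to\RHom_B(B,W)$ and the left multiplication map $B\to\RHom_B(W,W)$. It is
therefore a quasi-isomorphism, by Lemma \ref{lemomega}(b). So
\[
\RHom_A(k,A)\cong\RHom_A(k,\RHom_B(A,W))\cong\RHom_B(k,W),
\]
and this has one-dimensional cohomology by Lemma \ref{lemomega}(a).

Now assume (L) as well. Give $A$ a third grading, called weight, with $B$ in
weight $0$ and $W$ in weight $1$. The complex $\Hom_k(\bc(A),A)$ that computes
$\RHom_{A^{\op}}(k,A)$ is a product of subcomplexes, indexed by the amount by
which a map raises weight. The maps that raise weight by $1$ form the
subcomplex $\Hom_k(\bc(B),W)$. Up to an Adams shift,
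\[
\RHom_{B^{\op}}(k,\omega)\cong(C\otimes^L_Bk)^\dual
\]
is thus a direct summand of $\RHom_{A^{\op}}(k,A)$. Put $V=Q\otimes^L_Bk$.
There is a triangle $k\to V\to C\otimes^L_Bk\to k[1]$, so it is enough to
show that $HV$ is infinite-dimensional.

Let $M$ be a module as in (L). By Lemma \ref{lemNak}(a),
\[
M\otimes^L_QV\cong M\otimes^L_Bk\neq0,
\]
so $HV\neq0$. Suppose that $HV$ is finite-dimensional. Then the right
$Q$-module $V^\dual$ has cohomology that is nonzero and bounded above. Lemma
\ref{lemNak}(b) gives $\Ext_B(k,V^\dual)\neq0$, contradicting Lemma
\ref{lemacyc}(a).
\end{proof}

\section{The example}\label{sec3}

\subsection{A homogenized Jacobson algebra}

Fix $q\in k^\times$ of infinite order, and put $p=q^5$. Let $S$ be the
ordinary graded algebra generated by $x,y,h,z$ in degree one, with $z$ central
and
\begin{equation}\label{eqrel}
yx=z^2,\qquad hx=p\,xh,\qquad yh=p\,hy .
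\end{equation}
Each relation is homogeneous in $h$. So $S$ has an automorphism $\varphi$
that sends $h$ to $qh$ and fixes $x$, $y$ and $z$.

For $0\leq i\leq3$ let $P_i=S(i)$, a free graded right $S$-module. The
degree-preserving maps $P_i\to P_j$ are the left multiplications by elements
of the finite-dimensional space $S_{j-i}$. For $0\leq i\leq2$ and
$\mu\in k^\times$, define complexes in cohomological degrees $-1$ and $0$ by
\[
Y^i=\bigl(P_i\xrightarrow{\ z\ }P_{i+1}\bigr),\qquad
Z^i(\mu)=\bigl(P_i\xrightarrow{\ h-\mu z\ }P_{i+1}\bigr).
\]
Put $Y=Y^0\oplus Y^1\oplus Y^2$. Multiplication by $z$ gives chain maps
$Z^i(\mu)\to Z^{i+1}(\mu)$. The following lemma says that, modulo $Y$, the
complex $Z^0(\mu)$ is a retract of $Z^0(p\mu)$.

\begin{lemma}\label{lemretract}
\begin{enumerate}
\item[(a)] The map $z^2\colon Z^0(\mu)\to Z^2(\mu)$ is a composite of chain
maps
\[
Z^0(\mu)\xrightarrow{\ \xi\ }Z^1(p\mu)\xrightarrow{\ \eta\ }Z^2(\mu).
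\]
\item[(b)] For $i=0,1$, the cone of $z\colon Z^i(\mu)\to Z^{i+1}(\mu)$ is
isomorphic to the cone of a chain map $Y^i\to Y^{i+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The relations \eqref{eqrel} give
\[
(h-p\mu z)\,x=p\,x\,(h-\mu z),\qquad
(h-\mu z)\,y=p^{-1}y\,(h-p\mu z).
\]
So $\xi=(x,px)$ and $\eta=(y,p^{-1}y)$ are chain maps, where the components
are listed in degrees $-1$ and $0$. Their composite is
$(yx,yx)=(z^2,z^2)$.

(b) Both this cone and the cone of $h-\mu z\colon Y^i\to Y^{i+1}$ are total
complexes of the commutative square formed by $z$ and $h-\mu z$.
\end{proof}

\subsection{The algebra $Q$}

Consider the DG category of bounded complexes of finite direct sums of the
$P_i$. Its differentials and morphisms are matrices over $S$. Applying
$\varphi$ to their entries gives an automorphism of this DG category, which
we also call $\varphi$. Put
\[
G_n=\varphi^n\bigl(Y\oplus Z^0(1)\bigr),\qquad Z_n=Z^0(q^{-n})
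\qquad(n\in\Z).
\]
Since $\varphi$ fixes $z$ and sends $h-z$ to $q(h-q^{-1}z)$, we have
$G_n\cong Y\oplus Z_n$.

Let $\hom(-,-)$ denote the complex of $S$-linear maps that preserve the
grading of $S$. Define
\[
Q=\bigoplus_{n\in\Z}Q_n,\qquad Q_n=\hom(G_{-n},G_0),\qquad
f\cdot g=f\circ\varphi^{-m}(g)\quad(f\in Q_m).
\]
This is a DG algebra with Adams degree $n$ part $Q_n$. Each $Q_n$ is
finite-dimensional and lives in cohomological degrees $-1$, $0$ and $1$.

For a complex $X$ of graded right $S$-modules, put
\[
\widehat X=\bigoplus_{n\in\Z}\hom(G_{-n},X).
\]
The formula that defines the product on $Q$ makes $\widehat X$ a right DG
$Q$-module. The functor $X\mapsto\widehat X$ is a DG functor, so it preserves
cones and finite direct sums. Applying $\varphi^j$ to morphisms gives an
isomorphism $\widehat{G_{-j}}\cong Q(-j)$. Hence
\begin{equation}\label{eqfree}
Q(-j)\cong\widehat Y\oplus\widehat{Z_{-j}} .
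\end{equation}

\subsection{Condition (L)}

\begin{proposition}\label{propL}
The algebra $Q$ satisfies \textup{(L)}.
\end{proposition}

\begin{proof}
Let $N$ be the graded vector space with basis $v_{j,m}$ for $j\geq0$ and
$m\in\Z$, where $v_{j,m}$ has degree $m$. Set $v_{-1,m}=0$, and define
\begin{align*}
v_{j,m}\,z&=v_{j,m+1}, & v_{j,m}\,h&=p^j\,v_{j,m+1},\\
v_{j,m}\,y&=v_{j+1,m+1}, & v_{j,m}\,x&=v_{j-1,m+1}.
\end{align*}
These operators commute with $z$ and satisfy \eqref{eqrel}. So $N$ is a
graded right $S$-module.

Since $z$ acts bijectively, $\hom(Y,N)$ is acyclic. The complex
$\hom(Z_{-n},N)$ is the map $N_{-1}\to N_0$ given by right multiplication by
$h-q^nz$. It sends $v_{j,-1}$ to $(q^{5j}-q^n)v_{j,0}$. As $q$ has infinite
order, this map is bijective unless $n=5j$ for some $j\geq0$. Therefore
$H\widehat N$ is nonzero exactly in the Adams degrees $0,5,10,\dots$.
\end{proof}

\subsection{Condition (R)}

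We now work in $\D(Q)$. We drop the hats, writing $Y$, $Z_n$ and $Z^i(\mu)$
for the corresponding $Q$-modules. By \eqref{eqfree}, a map induces zero on
cohomology in Adams degree $j$ if and only if it is both a $Y$-ghost and a
$Z_{-j}$-ghost.

\begin{lemma}\label{lemstep}
Let $X_0\xrightarrow{u}X_1\xrightarrow{v}X_2\xrightarrow{w}X_3$ be maps in
$\D(Q)$. Suppose that each of $u$ and $w$ is a composite of four $Y$-ghosts,
and that $v$ is a $Z_n$-ghost. Then $wvu$ is a $Z_{n+5}$-ghost.
\end{lemma}

\begin{proof}
Put $\mu=q^{-n-5}$, so that $Z_{n+5}=Z^0(\mu)$ and $Z_n=Z^0(p\mu)$. Define
\[
U=\cone\bigl(Z^0(\mu)\xrightarrow{z^2}Z^2(\mu)\bigr),\qquad
U'=\cone\bigl(Z^0(p\mu)\xrightarrow{z}Z^1(p\mu)\bigr).
\]
By Lemmas \ref{lemretract}(b) and \ref{lemghost}, a composite of two
$Y$-ghosts is a ghost for the cone of any of the maps
$z\colon Z^i(\nu)\to Z^{i+1}(\nu)$. In particular $w$ is a $U'$-ghost. The
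octahedral axiom exhibits $U$ as an extension of two such cones, so $u$ is a
$U$-ghost.

Let $g\colon Z^0(\mu)\to X_0$ be any map; shifted sources are handled in the
same way. Since $ug$ vanishes on $U[-1]$, there is a map
$g'\colon Z^2(\mu)\to X_1$ with
\[
ug=g'z^2=g'\eta\xi .
\]
The map $vg'\eta\colon Z^1(p\mu)\to X_2$ vanishes on $Z^0(p\mu)$, because $v$
is a $Z_n$-ghost. So it factors through $U'$, and $wvg'\eta=0$. Hence
$wvug=0$.
\end{proof}

\begin{proposition}\label{propR}
The algebra $Q$ satisfies \textup{(R)}.
\end{proposition}

\begin{proof}
Let $\bc$ be the bar construction of $B=k\oplus Q_{>0}$. The twisted tensor
product $K=\bc\otimes Q$ computes $k\otimes^L_BQ$. It is the union of the DG
$Q$-submodules
\[
K^{(s)}=\bc_{\leq s}\otimes Q\qquad(s\geq0).
\]
For $s\geq1$, let $f_s\colon K^{(s-1)}\to K^{(s)}$ be the inclusion. Since
$Q_i=B_i$ for $i\geq1$, in Adams degree $s$ we have inclusions of complexes
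\[
K^{(s-1)}_s=\bigoplus_{i<s}\bc_i\otimes B_{s-i}
\ \subseteq\ (\bc\otimes B)_s\ \subseteq\ K^{(s)}_s .
\]
The middle complex is acyclic, because $\bc\otimes B$ resolves $k$. So $f_s$
is zero on cohomology in Adams degree $s$. That is, $f_s$ is a $Y$-ghost and
a $Z_{-s}$-ghost.

Lemma \ref{lemstep} and induction on $r\geq0$ now show that, for $s>4r$, the
composite
\[
f_{s+4r}\circ\dots\circ f_{s}\circ\dots\circ f_{s-4r}
\]
is a $Z_{5r-s}$-ghost. It is also a $Y$-ghost.

Fix $j\in\Z$ and $s_0\geq0$. Choose $r\geq0$ with $r+j>s_0$, and put
$s=5r+j$. Then $s-4r>s_0$ and $5r-s=-j$. So the inclusion
$K^{(s_0)}\to K^{(s+4r)}$ is both a $Y$-ghost and a $Z_{-j}$-ghost, and it
kills all cohomology in Adams degree $j$. Since $HK$ is the direct limit of
the $HK^{(s)}$, we conclude that $HK=0$.
\end{proof}

\begin{remark}
This proof explains the choice $p=q^5$. Each application of Lemma
\ref{lemstep} uses four further maps on either side and advances the index of
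$Z$ by five. The argument works because $5>4$.
\end{remark}

\subsection{Proofs of Theorem \ref{thmA} and Corollary \ref{corB}}

\begin{proof}[Proof of Theorem \ref{thmA}]
Take $A=A(Q)$. Parts (a) and (b) follow from Theorem \ref{thmcrit} and
Propositions \ref{propL} and \ref{propR}.

For (c), the claim about cohomological degrees holds for $Q$, hence for $B$,
$C$ and $W$. The complexes $G_n$ differ only in their differentials. Let
$t\in Q_1$ be the identity matrix, viewed as a map $G_{-1}\to G_0$. It is not
a cocycle, but it is invertible in the underlying graded algebra of $Q$. So
multiplication by $t$ on either side gives bijections $B_n\to B_{n+1}$ and
$\omega_n\to\omega_{n+1}$ for all $n\geq1$. Thus $A$ is a finitely generated
$k[t]$-module on each side.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
Let $c$ be a nonzero even integer. Give an element of $A$ of bidegree $(i,j)$
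the single degree $i+cj$. As $c$ is even, no signs change, and we obtain a
singly graded DG algebra $A'$ of finite type. For $c=4$ its augmentation ideal
lies in degrees $\geq3$, so $A'$ is a simply connected cochain algebra. For
$c=-2$ the augmentation ideal lies in degrees $\leq-1$, so $A'$ is a connected
chain algebra.

In both cases the bar resolution of $k$ over $A$ is also a semifree resolution
over $A'$. Its Hom complex shows that $\Ext^n_{A'}(k,A')$ is the product of the
spaces $\Ext^i_A(k,A)_j$ with $i+cj=n$. The same holds for left modules. Now
apply Theorem \ref{thmA}.
\end{proof}

\part{Positive results}

\section{Symmetry under a finiteness condition}\label{sec4}

\subsection{Koszul duality}

Let $A$ be a positively Adams connected DG algebra with bar construction
$\bc$. Its Koszul dual $E=\bc^\dual$ is negatively Adams connected. The next
lemma is a form of \cite[Corollary 5.10]{LPWZ}. We include a proof because we
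need to keep track of degrees.

\begin{lemma}\label{lemkoszul}
There are isomorphisms, preserving bidegrees,
\[
\Ext_A(k,A)\cong\Ext_{E^{\op}}(k,E),\qquad
\Ext_{A^{\op}}(k,A)\cong\Ext_E(k,E).
\]
\end{lemma}

\begin{proof}
The resolution $\bc\otimes A$ of $k$ is finite-dimensional in each Adams
degree. Its dual $E\otimes A^\dual$ is a left DG $E$-module quasi-isomorphic
to $k$. It is semifree, as one sees from the filtration by the submodules
$E\otimes(A_{\leq n})^\dual$. So $\RHom_{E^{\op}}(k,E)$ is computed by
$\Hom_k(A^\dual,E)$, while $\RHom_A(k,A)$ is computed by $\Hom_k(\bc,A)$.
Transposition identifies these two spaces. It also identifies their
differentials, since both are twisted by the canonical map $\bc\to A$ or its
transpose. The second isomorphism is proved in the same way.
\end{proof}

In particular, the Koszul dual of the algebra in Theorem \ref{thmA} satisfies
the left Artin-Schelter condition but not the right one.

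\subsection{The dichotomy}

\begin{lemma}\label{lemtop}
Suppose that $A$ is positively Adams connected and that $\Ext_A(k,A)$ is
one-dimensional, of bidegree $(d,l)$. Then $\Ext_{A^{\op}}(k,A)\neq0$. If this
space is bounded above, then its highest Adams degree is $l$, and its part of
Adams degree $l$ is one-dimensional, of cohomological degree $d$.
\end{lemma}

\begin{proof}
Put $U=\RHom_A(k,A)$ and $V=\RHom_{A^{\op}}(k,A)$. These are a left and a
right $A$-module respectively, and Hom-Hom adjointness
\cite[Lemma 4.4]{LPWZ} gives
\[
\RHom_A(k,V)\cong\RHom_{A^{\op}}(k,U).
\]
By Lemma \ref{lemNak}(b), the cohomology of the right-hand side has highest
Adams degree $l$, where it equals $HU$. So $V\neq0$. If $HV$ is bounded above,
the same lemma identifies the top Adams component of the cohomology of the
left-hand side with that of $HV$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
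We may assume that $A$ is a positively Adams connected DG algebra. Let $(d,l)$
be the bidegree of $\Ext_A(k,A)$, and suppose that $T=\Ext_{A^{\op}}(k,A)$ is
finite-dimensional. By Lemma \ref{lemtop}, $T_j=0$ for $j>l$, and $T_l$ is
one-dimensional of cohomological degree $d$.

By Lemma \ref{lemkoszul}, $\Ext_{E^{\op}}(k,E)$ is one-dimensional of bidegree
$(d,l)$, and $\Ext_E(k,E)\cong T$. Apply Lemma \ref{lemtop} to $E^{\op}$ with
its Adams grading reversed. This gives $T_j=0$ for $j<l$. Hence $T=T_l$.
\end{proof}

\section{Noetherian Koszul pairs}\label{sec5}

\subsection{Dualizing complexes}

Let $R$ be a noetherian connected graded algebra with a balanced dualizing
complex $\Omega$, in the sense of \cite{Ye}. The cohomology of $\Omega$ is
bounded and finitely generated on each side. The functor $\RHom_R(-,\Omega)$
is a duality between the bounded derived categories of finitely generated
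graded right and left modules. It sends $R$ to $\Omega$ and $k$ to $k$. Hence
\begin{equation}\label{eqbass}
\Ext_R(k,R)\cong\Ext_{R^{\op}}(\Omega,k),
\end{equation}
and likewise with the sides exchanged. We use the following theorem of Dong
and Wu \cite[Theorem 3.5]{DW}: if $\Omega$ has finite projective dimension,
then $R$ is Artin-Schelter Gorenstein.

\begin{lemma}\label{lembound}
The spaces $\Ext_R(k,R)$ and $\Ext_{R^{\op}}(k,R)$ are bounded above, and they
are finite-dimensional in each Adams degree. If both are finite-dimensional,
then $R$ is Artin-Schelter Gorenstein.
\end{lemma}

\begin{proof}
The right-hand side of \eqref{eqbass} is dual to the space of generators of a
minimal free resolution of $\Omega$. That space is bounded below and
finite-dimensional in each Adams degree. If it is finite-dimensional, then
$\Omega$ has finite projective dimension.
\end{proof}

\subsection{The Gorenstein property}

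\begin{proof}[Proof of Theorem \ref{thmD}]
Let $E$ be the Koszul dual of $R$, and put $H=HE$. Up to passing to the
opposite algebra, $H$ is the Ext-algebra of $R$. It lives in Adams degrees
$\leq0$. Lemma \ref{lembound}, applied to $H$ with its Adams grading reversed,
gives an integer $b$ such that $\Ext_H(k,H)_j=0$ for all $j<b$.

Fix $j<b$. Filter the Adams degree $j$ part of $\Hom_k(\bc(E),E)$ by bar
length. This filtration is exhaustive and complete, and the second page of its
spectral sequence is $\Ext_H(k,H)_j=0$. By the Eilenberg-Moore comparison
theorem \cite[Theorem 5.5.11]{We}, $\Ext_E(k,E)_j=0$. So $\Ext_E(k,E)$ is
bounded below. The same argument applies to $\Ext_{E^{\op}}(k,E)$.

By Lemma \ref{lemkoszul}, $\Ext_R(k,R)$ and $\Ext_{R^{\op}}(k,R)$ are bounded
below. By Lemma \ref{lembound} they are also bounded above and
finite-dimensional in each Adams degree. They are therefore
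finite-dimensional, and $R$ is Artin-Schelter Gorenstein. If $R$ is Koszul,
the hypotheses are symmetric in $R$ and $R^!$.
\end{proof}

\begin{corollary}
If a Koszul algebra and its Koszul dual are both noetherian and both satisfy
a polynomial identity, then both are Artin-Schelter Gorenstein.
\end{corollary}

\begin{proof}
Noetherian connected graded algebras satisfying a polynomial identity have
balanced dualizing complexes \cite[Theorem 5.13]{YZ}.
\end{proof}

\begin{remark}
The dualizing complex of the Ext-algebra cannot be omitted from Theorem
\ref{thmD}. Rogalski and Sierra \cite[Theorem 1.1]{RS} constructed a
noetherian Koszul domain of global dimension four that is not Artin-Schelter
Gorenstein. Its Koszul dual is finite-dimensional and has a noetherian
Ext-algebra, but is not Frobenius, by \cite[Corollary D]{LPWZ}; compare
\cite[Example 6.3]{KKZ}. One member of this pair has finite self-injective
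dimension and the other does not. So the technical hypothesis in
\cite[Corollary E]{LPWZ} is needed as well.
\end{remark}

\end{document}
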